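\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{booktabs}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{data}{Data}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sO}{\mathsf{O}}
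\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\OP}{O_{\PP}}
\newcommand{\oP}{o_{\PP}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\convl}{\xrightarrow{\mathrm{law}}}
\newcommand{\convp}{\xrightarrow{\PP}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\hth}{\widehat{\theta}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Efficient drift estimation for a discretely observed threshold diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The drifted Oscillating Brownian motion is a diffusion whose drift and volatility take one value above zero and another one below. We estimate its two drift parameters from observations with mesh $\Delta$ over a horizon $T$. The known central limit theorems for the discretized maximum likelihood estimator assume ergodicity and $T\Delta\to0$.

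We give a closed-form estimator, which does not use the volatilities, whose normalized distance to the continuous-time maximum likelihood estimator is of order at most $\Delta^{1/4}$, uniformly in $T$. The continuous-time limit theorems then hold in the ergodic, null recurrent and transient regimes as soon as $\Delta\to0$, however slowly. In the recurrent regimes, no estimator improves on our bound. We also compute the bias of the discretized maximum likelihood estimator and find the exact conditions under which it is negligible.

For known volatilities, the sample is asymptotically equivalent to the whole path, in the sense of Le Cam, whenever $\Delta\to0$. On regular grids this condition is necessary for ergodic drifts. For a fixed step, we identify the loss of information and give an efficient estimator.
\end{abstract}

\noindent\textbf{AMS 2020:} primary: 62M05; secondary: 62F12; 62B15; 60J55; 60J60.

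\section{Introduction}

Let $W$ be a Brownian motion and $\xi_0\in\RR$. The \emph{drifted Oscillating Brownian motion} (DOBM) is the unique strong solution \cite{legall} of
\begin{equation}\label{eq:sde}
\xi_t=\xi_0+\int_0^t\sigma(\xi_s)\vd W_s+\int_0^t b(\xi_s)\vd s,
\end{equation}
where
\begin{equation*}
(\sigma(x),b(x))=\begin{cases}(\sigma_+,b_+)&\text{if }x\in\RR_+:=[0,\infty),\\(\sigma_-,b_-)&\text{if }x\in\RR_-:=(-\infty,0),\end{cases}
\qquad \sigma_\pm>0,\quad b_\pm\in\RR.
\end{equation*}
It is the simplest continuous-time threshold autoregressive model, and it has been used to describe leverage and mean reversion in prices \cite{lpfin}. For inference on ergodic threshold diffusions from a continuous record, see \cite{kutoyants,suchan}.

In \cite{lp}, A.~Lejay and P.~Pigato find the long time behavior of the maximum likelihood estimator (MLE) $\beta^\pm_T$ of $b_\pm$ based on the path $(\xi_t)_{t\le T}$. There are five regimes, one ergodic, two null recurrent and two transient. They also introduce a discretized MLE, written $\tb^\pm$ here, and show that it converges to $\beta^\pm_T$ when the mesh $\Delta$ tends to $0$ with $T$ fixed. The joint limit in $T$ and $\Delta$ is left open in \cite[Remark~1]{lp}. The obstacle is that the known approximations of the local time at the threshold are not uniform in $T$.

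In \cite{mp}, S.~Mazzonetto and P.~Pigato treat this joint limit for threshold Ornstein--Uhlenbeck processes, a class containing the DOBM. They prove asymptotic normality for a stationary ergodic process under the condition $T\Delta\to0$. Building on \cite{mazzonetto}, they also show that $\tb^\pm-\beta^\pm_T$ is of order $\Delta^{1/4}$ for fixed $T$. S.~Mazzonetto and B.~Nieto \cite{mn} extend the central limit theorem to threshold CKLS processes, again under stationarity and $T\Delta\to0$. For ergodic threshold Ornstein--Uhlenbeck processes, Y.~Hu and Y.~Xi \cite{huxi} use moments of the invariant law at a fixed step, and Y.~Han and D.~Zhang \cite{hanzhang} use least squares under joint restrictions on the step and the sample size. J.~Brutsche, S.~Hahn and A.~Rohde \cite{bhr} estimate the threshold of the driftless process.

For smooth coefficients, the condition $\Delta\to0$ alone is known to give Local Asymptotic Normality (LAN) with the continuous-time information. See E.~Gobet \cite{gobet} and, for the CKLS model, B.~Ning and Y.~Shimizu \cite{ns}. These results do not cover a discontinuous drift, whose score contains a local time.

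In the present paper, we solve the joint limit problem for the DOBM in all five regimes. The estimator $\tb^\pm$ approximates the local time by adding up the overshoots of the sample across the threshold. We measure these overshoots in the natural scale of the diffusion instead, which removes the bias exactly, whatever the mesh. The scale function is unknown, but a ratio of two occupation times estimates it well enough. The resulting estimator $\hb^\pm$ satisfies
\begin{equation*}
\sqrt{Q^\pm_T}\,\bigl(\hb^\pm-\beta^\pm_T\bigr)=\OP(\Delta^{1/4}),
\end{equation*}
where $Q^\pm_T$ is the time spent in $\RR_\pm$ (Theorem~\ref{th:main}). The bound is uniform in $T$, in the grid, and in bounded sets of drifts, across the regimes. No stationarity is assumed and $\sigma_\pm$ may be unknown. Theorem~\ref{th:bias} gives the bias of $\tb^\pm$, and shows that the condition $T\Delta\to0$ of \cite{mp} cannot be weakened for that estimator. Theorem~\ref{th:lower} is a lower bound, valid for all estimators, which matches Theorem~\ref{th:main}. Table~\ref{table} collects the consequences.

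\begin{table}[ht]
\centering\small
\begin{tabular}{llccc}
\toprule
Regime & Side & Behavior of $\beta^\pm_T-b_\pm$ & For $\tb^\pm$ & For $\hb^\pm$\\
\midrule
\textbf{(E)} $b_+<0<b_-$ & $\pm$ & $T^{-1/2}\sigma_\pm\sqrt{1+|b_\pm/b_\mp|}\,\cN^\pm$ & $T\Delta\to0$ & $\Delta\to0$\\
\midrule
\textbf{(N0)} $b_+=b_-=0$ & $\pm$ & $T^{-1/2}\beta^\pm_1$ & none & none\\
\midrule
\textbf{(N1)} $b_+=0<b_-$ & $+$ & $T^{-1/2}\sigma_+B_1$ & $\Delta\to0$ & none\\
 & $-$ & $T^{-1/4}\sigma_-\sqrt{b_-/(\sigma_+B^*)}\,\cN^-$ & $T\Delta^2\to0$ & $\Delta\to0$\\
\midrule
\textbf{(T0)}, \textbf{(T1)} & of escape & $T^{-1/2}\sigma_\pm\cN^\pm$ & none & none\\
 & opposite & $\mp L_\infty/(2Q^\pm_\infty)-b_\pm$ & $\Delta\to0$ & $\Delta\to0$\\
\bottomrule
\end{tabular}
\caption{\label{table}Conditions on a bounded regular step $\Delta$ under which an estimator is equivalent to the continuous-time MLE as $T\to\infty$. In the recurrent regimes they are necessary and sufficient, and those of the last column are necessary for any estimator. The limit laws are from \cite{lp}, with $\xi_0=0$ in \textbf{(N0)} and in the last row. The notation is that of Proposition~\ref{prop:cont}.}
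\end{table}

Finally, we study the true likelihood of the sample, for known $\sigma_\pm$. When $\Delta\to0$, the sample and the path are asymptotically equivalent experiments, uniformly in $T$ and globally in the drift, and this fails otherwise (Theorem~\ref{th:lecam}). At a fixed step we find the limit of the likelihood and an efficient estimator (Theorem~\ref{th:lan}). We also correct the joint limit law given in \cite{lp} for case \textbf{(N1)}, see Remark~\ref{rem:correction}.

The threshold is known throughout, and we do not treat the affine drifts of \cite{mp,mn}. At a fixed step with unknown $\sigma_\pm$ we obtain the optimal rates, but not the efficiency bound.

\bigskip
\noindent\textbf{Outline.} Section~\ref{sec:est} defines the estimators and Section~\ref{sec:regimes} describes the regimes. The results on the estimators are stated in Section~\ref{sec:results}. Section~\ref{sec:aux} contains the uniform estimates on which they rest, and Section~\ref{sec:proofs} their proofs. Section~\ref{sec:lik} is devoted to asymptotic equivalence and to the LAN property.

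\section{Maximum likelihood estimator and its discrete versions}\label{sec:est}

\subsection{The estimator based on continuous time observations}

Write $[x]_\pm:=\max\{\pm x,0\}$ and
\begin{equation*}
Q^\pm_T:=\int_0^T\ind{\xi_s\in\RR_\pm}\vd s,\qquad M^\pm_T:=\sigma_\pm\int_0^T\ind{\xi_s\in\RR_\pm}\vd W_s.
\end{equation*}
Let $L^a_T$ be the semimartingale local time of $\xi$ at $a$, which is continuous in $a$, and let $L_T:=L^0_T$. The Tanaka formula reads
\begin{equation}\label{eq:tanaka}
[\xi_T]_\pm=[\xi_0]_\pm\pm(M^\pm_T+b_\pm Q^\pm_T)+\tfrac12L_T.
\end{equation}
Let $G_T(b')$ be the density of the law of the path with drift $b'=(b'_+,b'_-)$ with respect to the driftless law. If $b=(b_+,b_-)$ is the true drift, then
\begin{equation}\label{eq:girsanov}
\log\frac{G_T(b')}{G_T(b)}=\sum_\pm\frac1{\sigma_\pm^2}\Bigl((b'_\pm-b_\pm)M^\pm_T-\frac12(b'_\pm-b_\pm)^2Q^\pm_T\Bigr).
\end{equation}
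On $\{Q^\pm_T>0\}$, the MLE is therefore
\begin{equation}\label{eq:mle}
\beta^\pm_T=b_\pm+\frac{M^\pm_T}{Q^\pm_T}=\pm\frac{[\xi_T]_\pm-[\xi_0]_\pm-L_T/2}{Q^\pm_T}.
\end{equation}

\subsection{Two estimators based on discrete observations}

\begin{data}
We observe $Y_i:=\xi_{t_i}$ on a deterministic grid $0=t_0<\dots<t_N=T$.
\end{data}

We set $\cY:=\sigma(Y_0,\dots,Y_N)$, $\delta_i:=t_{i+1}-t_i$ and $\Delta:=\max_i\delta_i$. The grid is \emph{regular} if $\delta_i=\Delta$ for all $i$. Sums over $i$ run from $0$ to $N-1$. The discrete occupation times are
\begin{equation*}
\sO(I):=\sum_i\delta_i\ind{Y_i\in I}\quad\text{and}\quad\sQ^\pm:=\sO(\RR_\pm).
\end{equation*}
Let $\chi_i=1$ if exactly one of $Y_i$, $Y_{i+1}$ belongs to $\RR_+$, and $\chi_i=0$ otherwise. For $\vartheta=(\vartheta_+,\vartheta_-)\in\RR^2$, define
\begin{equation*}
S_\vartheta(x):=\int_0^xe^{-\vartheta_\pm y}\vd y\ \text{ for }x\in\RR_\pm,\qquad
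\sL(\vartheta):=2\sum_i\chi_i\,|S_\vartheta(Y_{i+1})|,
\end{equation*}
and, in analogy with \eqref{eq:mle},
\begin{equation*}
\mathsf{b}^\pm(\vartheta):=\pm\frac{[\xi_T]_\pm-[\xi_0]_\pm-\sL(\vartheta)/2}{\sQ^\pm},
\end{equation*}
with the value $0$ if $\sQ^\pm=0$. The choice $\vartheta=0$ gives the \emph{discretized MLE} of \cite{lp}:
\begin{equation*}
\tb^\pm:=\mathsf{b}^\pm(0)=\frac1{\sQ^\pm}\sum_i\ind{Y_i\in\RR_\pm}(Y_{i+1}-Y_i).
\end{equation*}

The scale function of $\xi$ is $S:=S_\theta$, where $\theta_\pm:=2b_\pm/\sigma_\pm^2$. We shall see that $\sL(\theta)-L_T$ is a sum of martingale differences, in the spirit of martingale estimating functions \cite{bs}. We estimate $\theta$ by
\begin{equation*}
\hth_+:=\log\frac{1+\sO([1,2))}{1+\sO([0,1))},\qquad\hth_-:=\log\frac{1+\sO([-1,0))}{1+\sO([-2,-1))},
\end{equation*}
and we define the \emph{corrected estimator}
\begin{equation*}
\hb^\pm:=\mathsf{b}^\pm(\hth).
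\end{equation*}
It is a function of the data alone. The width $1$ of the windows only fixes a unit of length.

\section{Analytic description and regimes of the process}\label{sec:regimes}

\subsection{Speed measure and Laplace transforms}

We recall some classical facts, see \cite[Chapters 4 and 6]{im} and \cite[Section~5]{lp}. We write $\PP_x$ when $\xi_0=x$. The speed measure
\begin{equation*}
m(\dd x):=\frac{2\vd x}{\sigma(x)^2S'(x)}
\end{equation*}
is invariant, and $\xi$ has a positive continuous transition density with respect to $m$. For $\lambda>0$, let
\begin{equation*}
\rho_\pm(\lambda):=\frac{\pm b_\pm+\sqrt{b_\pm^2+2\sigma_\pm^2\lambda}}{\sigma_\pm^2},\qquad\Phi:=\frac{\rho_++\rho_-}2.
\end{equation*}
Let $H$ be the hitting time of $0$ and $\tau_l:=\inf\{t:L_t>l\}$. For $x\in\RR_\pm$,
\begin{gather}
\EE_xe^{-\lambda H}=e^{-\rho_\pm|x|},\qquad\EE_0e^{-\lambda\tau_l}=e^{-l\Phi},\qquad\EE_0\int_0^\infty e^{-\lambda t}\vd L_t=\frac1\Phi,\label{eq:laplace}\\
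\int_0^\infty e^{-\lambda t}\PP_0(\xi_t\in\dd x)\vd t=\frac{e^{-\rho_\pm|x|}}{\rho_++\rho_-}\,m(\dd x),\qquad\int_{\RR_\pm}e^{-\rho_\pm|x|}m(\dd x)=\frac{\rho_\pm}\lambda.\label{eq:green}
\end{gather}

\subsection{The regimes of the process}

Up to symmetry, the process is ergodic in case \textbf{(E)}, $b_+<0<b_-$. It is null recurrent in cases \textbf{(N0)}, $b_+=b_-=0$, and \textbf{(N1)}, $b_+=0<b_-$. It is transient in cases \textbf{(T0)}, $b_+>0$, $b_-\ge0$, and \textbf{(T1)}, $b_-<0<b_+$. In the recurrent cases, $L_\infty=Q^\pm_\infty=\infty$. In the transient cases $L_\infty<\infty$, and $Q^\pm_\infty=\infty$ only on the side of escape.

By Knight's theorem \cite[Chapter~V]{ry}, $M^\pm_t=\sigma_\pm B^\pm(Q^\pm_t)$ for two independent Brownian motions $B^\pm$, possibly defined on a larger space. Skorokhod's lemma \cite[Chapter~VI]{ry} applied to \eqref{eq:tanaka} gives, for both signs,
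\begin{equation}\label{eq:skorokhod}
\tfrac12L_T=\max_{u\le Q^\pm_T}\bigl[\mp(\sigma_\pm B^\pm_u+b_\pm u)-[\xi_0]_\pm\bigr]_+.
\end{equation}
In particular,
\begin{equation}\label{eq:ratio}
L_T/Q^\pm_T\to2[\mp b_\pm]_+\quad\text{a.s. on }\{Q^\pm_\infty=\infty\}.
\end{equation}

\begin{proposition}[Continuous observations, cases \textbf{E} and \textbf{N1}]\label{prop:cont}
Let $\cN^+$, $\cN^-$ be unit Gaussian variables and $B$ a Brownian motion, all independent. Let $B^*:=\max_{u\le1}(-B_u)$. In case \textbf{E}, $m(\RR_\pm)=1/|b_\pm|$ and, as $T\to\infty$,
\begin{equation*}
\frac{L_T}T\to\frac2{m(\RR)},\quad\frac{Q^\pm_T}T\to\pi_\pm:=\frac{m(\RR_\pm)}{m(\RR)}\ \text{ a.s.},\qquad\Bigl(\frac{M^\pm_T}{\sqrt T}\Bigr)_\pm\convl\bigl(\sigma_\pm\sqrt{\pi_\pm}\,\cN^\pm\bigr)_\pm.
\end{equation*}
In case \textbf{N1}, $Q^+_T/T\to1$ and $L_T/Q^-_T\to2b_-$ a.s., and
\begin{equation*}
\Bigl(\frac{L_T}{\sqrt T},\frac{M^+_T}{\sqrt T},\frac{M^-_T}{T^{1/4}}\Bigr)\convl\Bigl(2\sigma_+B^*,\ \sigma_+B_1,\ \sigma_-\sqrt{\sigma_+B^*/b_-}\,\cN^-\Bigr).
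\end{equation*}
\end{proposition}

\begin{proof}
The almost sure limits follow from \eqref{eq:ratio} and $Q^+_T+Q^-_T=T$. In case \textbf{E}, it remains to use $M^\pm=\sigma_\pm B^\pm(Q^\pm)$ and Brownian scaling. In case \textbf{N1}, the processes $B_u:=T^{-1/2}B^+_{Tu}$ and $B'_u:=T^{-1/4}B^-_{\sqrt Tu}$ are independent Brownian motions. Up to terms tending to $0$ in probability, \eqref{eq:skorokhod} gives $L_T/\sqrt T=2\sigma_+B^*$, hence $Q^-_T/\sqrt T=\sigma_+B^*/b_-$. In the same sense, $M^+_T/\sqrt T=\sigma_+B_1$ and $M^-_T/T^{1/4}=\sigma_-B'(\sigma_+B^*/b_-)$.
\end{proof}

\begin{remark}\label{rem:correction}
The marginal laws agree with those of \cite{lp}. In \cite[Proposition~5]{lp}, however, the limits of $\sqrt T\beta^+_T$ and $Q^-_T/\sqrt T$ are stated to be independent. They are not, since $B_1\ge-B^*$.
\end{remark}

\section{Asymptotic behavior of the estimators}\label{sec:results}

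\begin{notation}
Given $K\ge1$, a \emph{$K$-configuration} is a choice of parameters, horizon $T>0$ and grid such that
\begin{equation*}
|b_\pm|\le K,\qquad1/K\le\sigma_\pm\le K,\qquad|\xi_0|\le K,\qquad\Delta\le K.
\end{equation*}
We write $U=\OP(V)$ if, for all $K$ and $\varepsilon>0$, there is a constant $C$ such that $\PP(|U|>CV)\le\varepsilon$ in \emph{every} $K$-configuration. This holds \emph{on an event} $\cA$ if $U\ind{\cA}=\OP(V)$. We set $\cA^\pm:=\{\min(Q^\pm_T,\sQ^\pm)\ge1/K\}$. When we let $T\to\infty$, the parameters are fixed, we follow a sequence of grids, and $\oP(1)$ denotes convergence to $0$ in probability. Within such limits, $\OP$ refers to the sequence.
\end{notation}

\begin{theorem}[The corrected estimator]\label{th:main}
For arbitrary grids,
\begin{equation}\label{eq:LQ}
\sL(\hth)-L_T=\OP\bigl(\Delta^{1/4}\sqrt{1+L_T}\bigr),\qquad\sQ^\pm-Q^\pm_T=\OP\bigl(\Delta^{3/4}\sqrt{1+L_T}\bigr).
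\end{equation}
On $\cA^\pm$,
\begin{equation}\label{eq:main}
\hb^\pm-\beta^\pm_T=\OP\Bigl(\Delta^{1/4}\frac{\sqrt{1+L_T}}{Q^\pm_T}\Bigr)=\OP\Bigl(\frac{\Delta^{1/4}}{\sqrt{Q^\pm_T}}\Bigr).
\end{equation}
\end{theorem}

\begin{theorem}[Bias of the discretized MLE]\label{th:bias}
For regular grids, on $\cA^\pm$,
\begin{equation*}
\tb^\pm-\beta^\pm_T=\mp(b_+-b_-)\,\gamma(\Delta)\frac{L_T}{Q^\pm_T}+\OP\Bigl(\Delta^{1/4}\frac{\sqrt{1+L_T}}{Q^\pm_T}\Bigr).
\end{equation*}
Here $\gamma(t):=(2t)^{-1}\int_{\RR_-}\EE_x[Q^+_t]\,m(\dd x)>0$. This function satisfies
\begin{equation}\label{eq:gamma}
\int_0^\infty e^{-\lambda t}\,2t\gamma(t)\vd t=\frac{\rho_+\rho_-}{\lambda^3(\rho_++\rho_-)},\qquad\gamma(t)\underset{t\to0}\sim\kappa\sqrt t,\quad\kappa:=\frac4{3\sqrt{2\pi}(\sigma_++\sigma_-)}.
\end{equation}
\end{theorem}

\begin{theorem}[Lower bound]\label{th:lower}
Assume that $\xi$ is recurrent. There is a constant $C$, depending only on the parameters, with the following property. Let $T\to\infty$ along regular grids with arbitrary steps, and let $\sA$ be any $\cY$-measurable variables, possibly depending on the parameters. Then, for all $\varepsilon>0$,
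\begin{equation*}
\limsup\PP\Bigl(|\sA-\beta^\pm_T|\le\varepsilon\min(\Delta,1)^{1/4}\frac{\sqrt{L_T}}{Q^\pm_T}\Bigr)\le C\varepsilon.
\end{equation*}
\end{theorem}

In every regime, $\beta^\pm_T-b_\pm$ is of order $(Q^\pm_T)^{-1/2}$. We say that an estimator $\sA$ is \emph{equivalent} to $\beta^\pm_T$ if $\sqrt{Q^\pm_T}(\sA-\beta^\pm_T)\to0$ in probability on $\{Q^\pm_\infty>0\}$. Equivalent estimators have the same limit laws, jointly for the two sides. In the transient cases, the definition is applied separately on $\{Q^\pm_\infty=\infty\}$ and on $\{0<Q^\pm_\infty<\infty\}$.

\begin{corollary}[The five regimes]\label{cor}
Let $T\to\infty$ along grids with bounded mesh.
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
\item If $\Delta\to0$, then $\hb^\pm$ is equivalent to $\beta^\pm_T$ in every regime. Without this condition, $\hb^\pm-b_\pm$ is still $\OP((Q^\pm_T)^{-1/2})$ on $\{Q^\pm_\infty=\infty\}$.
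\item For regular grids, the conditions of Table~\ref{table} are sufficient for equivalence. In the recurrent regimes they are necessary, and those of the last column are necessary for any estimator.
\item Consider regular grids in case \textbf{E}. If $T\Delta\to q\in[0,\infty)$, then
\begin{equation*}
\sqrt T(\tb^\pm-\beta^\pm_T)\convp2\kappa(b_+-b_-)b_\pm\sqrt q.
\end{equation*}
If $\Delta$ is fixed, then $\tb^\pm\convp\bigl(1+2(b_+-b_-)\gamma(\Delta)\bigr)b_\pm\ne b_\pm$.
\end{enumerate}
\end{corollary}

\section{Auxiliary tools}\label{sec:aux}

From now on, $c$ and $C$ are positive constants that depend only on $K$ and on the exponents $p$, $\alpha$ when these appear. We measure all errors with the deterministic quantity
\begin{equation*}
\ell:=1+\EE_0L_T.
\end{equation*}
Such deterministic equivalents of additive functionals are used in \cite{ll} for recurrent diffusions. We shall use the following rule: if $U\ge0$, $V\ge1$ and $U=\OP(V+\sqrt U)$, then $U=\OP(V)$.

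\subsection{The size of the local time}

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
\item For $a\in\RR$, $\EE L^a_{T+2K}\le Ce^{C|a|}\ell$ and $\|S'(a)L^a_T-L_T\|_2\le Ce^{C|a|}\sqrt\ell$.
\item $1+L_T=\OP(\ell)$ and $\ell=\OP(1+L_T)$.
\item $L_T$ and $M^\pm_T$ are $\OP(1+Q^\pm_T)$, for both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the strong Markov property, $\EE_xL_t\le\EE_0L_t$ for all $x$. By \eqref{eq:tanaka}, $\EE_0L_{2K}\le C$. Hence $\EE L_{T+2K}\le C\ell$. For $a>0$, apply the It\^o--Tanaka formula to $\phi(x):=S(\min([x]_+,a))$:
\begin{equation*}
\phi(\xi_t)-\phi(\xi_0)=\int_0^t\ind{0<\xi_s<a}(S'\sigma)(\xi_s)\vd W_s+\tfrac12L_t-\tfrac12S'(a)L^a_t.
\end{equation*}
The functions $\phi$, $S'$ and $1/S'$ are bounded by $Ce^{Ca}$ on the relevant range. Taking expectations at $t=T+2K$ gives the first bound. At $t=T$, the variance of the stochastic integral is $\int_0^aS'(y)^2\,\EE L^y_T\vd y\le Ce^{Ca}\ell$, which gives the second one. The case $a<0$ is symmetric.

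(ii) The first claim is the Markov inequality. For the second, evaluate $\Phi$ at $\lambda=1/T$. By \eqref{eq:laplace}, $\EE_0L_T\le e/\Phi$ and $\EE e^{-\tau_l/T}\ge e^{-(2K+l)\Phi}$. Thus, for $l\ge0$,
\begin{equation*}
\PP(L_T\le l)\le\PP(\tau_l\ge T)\le\frac{\EE[1-e^{-\tau_l/T}]}{1-e^{-1}}\le\frac{C(1+l)}{\EE_0L_T}.
\end{equation*}
It follows that $\PP(L_T\le l)\le C(1+l)/\ell$, this being trivial if $\EE_0L_T\le1$. So $\PP(1+L_T\le\varepsilon\ell)\le C\varepsilon$.

(iii) Use \eqref{eq:skorokhod} and the fact that $\sup_{u\ge0}|B^\pm_u|/(1+u)$ is finite and has a fixed law.
\end{proof}

\subsection{The steps that meet a level}

Let $E^a_i$ be the event that $\xi$ visits $a$ during $[t_i,t_{i+1}]$, and let
\begin{equation*}
U_i:=\ind{E^0_i}\bigl(|Y_{i+1}|+L_{t_{i+1}}-L_{t_i}+\delta_i\bigr).
\end{equation*}

\begin{lemma}\label{lem:steps}
For $a\in\RR$, $p\ge2$ and $\alpha\ge0$,
\begin{equation*}
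\sum_i\delta_i\PP(E^a_i)\le Ce^{C|a|}\sqrt\Delta\,\ell\quad\text{and}\quad\sum_i\EE\bigl[U_i^pe^{\alpha U_i}\bigr]\le C\Delta^{(p-1)/2}\ell.
\end{equation*}
\end{lemma}

\begin{proof}
By the Tanaka formula and the Burkholder--Davis--Gundy inequality,
\begin{equation*}
\EE_aL^a_t\ge\EE_a|\xi_t-a|-Kt\ge c\sqrt t-2Kt.
\end{equation*}
As the left side increases with $t$, we get $\EE_aL^a_\Delta\ge c\sqrt\Delta$ for all $\Delta\le K$. Let $s\in[t_i,t_{i+1}]$. On $E^a_i$, the level $a$ is visited between the times $[s-\Delta]_+$ and $s+\Delta$. The strong Markov property at the first such visit gives
\begin{equation*}
c\sqrt\Delta\,\PP(E^a_i)\le\EE\bigl[L^a_{s+2\Delta}-L^a_{[s-\Delta]_+}\bigr].
\end{equation*}
Integrated over $s\in[0,T]$, the right side is at most $3\Delta\,\EE L^a_{T+2\Delta}$. The first bound follows from Lemma~\ref{lem:local}(i).

Under $\PP_0$, Skorokhod's lemma bounds $L_t$ and $\sup_{s\le t}|\xi_s|$ by $2\sup_{s\le t}|\int_0^s\sgn(\xi)\vd\xi|$. This integral has a drift bounded by $K$ and a bracket bounded by $K^2t$, so its supremum has Gaussian tails at scale $\sqrt t$ for $t\le K$. By the strong Markov property at the first zero in $[t_i,t_{i+1}]$,
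\begin{equation}\label{eq:onestep}
\EE\bigl[U_i^pe^{\alpha U_i}\bigr]\le C\delta_i^{p/2}\,\PP(E^0_i).
\end{equation}
The second bound now follows from the first.
\end{proof}

\subsection{Riemann sums for occupation times}

The rate $\Delta^{3/4}$ for occupation times appears in \cite{no} for a fixed horizon and in \cite{ac} for stationary processes. To obtain it without ergodicity, we use the next lemma in place of a mixing estimate.

\begin{lemma}\label{lem:bv}
There is an absolute constant $C_0$ such that, for all parameters and all $x,a\in\RR$, the total variation of $t\mapsto\PP_x(\xi_t\ge a)$ on $[0,\infty)$ is at most $C_0$.
\end{lemma}

\begin{proof}
Let $f_a(t):=\PP_0(\xi_t\ge a)$. By \eqref{eq:green}, the Laplace transform of $f_0$ is $r(\lambda)/\lambda$, where $r:=\rho_+/(\rho_++\rho_-)$. Extend $\rho_\pm$ to $\mathbb C\setminus(-\infty,0]$ with the principal square root. With $D_\pm:=\sqrt{b_\pm^2+2\sigma_\pm^2\lambda}$, the number $\rho_\pm$ equals either $(|b_\pm|+D_\pm)/\sigma_\pm^2$ or $2\lambda/(|b_\pm|+D_\pm)$. In both cases its argument lies between $0$ and $\arg\lambda$. Hence $r$ is holomorphic, and $|r|\le\sqrt2$ when $|\arg\lambda|\le3\pi/4$.

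Let $\Gamma$ be the boundary of $\{|z|\ge1,\ |\arg z|\le3\pi/4\}$, oriented upwards. As $f_0$ is continuous on $(0,\infty)$, Laplace inversion gives
\begin{equation}\label{eq:contour}
f_0(t)=\frac1{2\pi\mathrm i}\int_\Gamma e^z\,r(z/t)\,\frac{\dd z}z,\qquad t>0.
\end{equation}
The real and imaginary parts of $r(z/t)$ are semi-algebraic functions of $(t,z,b_\pm,\sigma_\pm)$, and so are their derivatives in $t$. In a semi-algebraic family of subsets of $\RR$, the number of connected components is bounded \cite[Chapter~3]{vdd}. Hence, as functions of $t$, these two parts have a number of intervals of monotonicity that is bounded by an absolute constant. Since $|r|\le\sqrt2$, the total variation of $t\mapsto r(z/t)$ is bounded by an absolute constant for $z\in\Gamma$. As $\int_\Gamma|e^z/z|\,|\dd z|<\infty$, the lemma holds for $x=a=0$ by \eqref{eq:contour}.

Extend all functions of time by $0$ to negative times. Convolution with a sub-probability measure does not increase total variation. Let $Z_t:=\sigma_+W_t+b_+t$. For $a>0$, \eqref{eq:green} shows that the Laplace transform of $f_a$ is that of $f_0$ multiplied by $e^{-(\rho_+-\theta_+)a}$. This factor is the Laplace transform of the hitting time of $a$ by $Z$. So the lemma holds for $x=0$ and $a\ge0$.

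Let $a\ge0$, and let $\nu_x$ be the law of $H$ under $\PP_x$, restricted to $[0,\infty)$. If $x<0$, then $\PP_x(\xi_t\ge a)=\nu_x*f_a(t)$. If $x>0$, then $\xi=x+Z$ until $H$, so that
\begin{equation*}
\PP_x(\xi_t\ge a)=\PP(x+Z_t\ge a)+\nu_x*\bigl(f_a-\PP(Z_\cdot\ge a)\bigr)(t).
\end{equation*}
The Gaussian probabilities here have at most two intervals of monotonicity in $t>0$. This settles the case $a\ge0$. For $a<0$, apply it to $-\xi$.
\end{proof}

\begin{lemma}\label{lem:riemann}
For $a\in\RR$,
\begin{equation}\label{eq:riemann}
\Bigl\|\sO([a,\infty))-\int_0^T\ind{\xi_s\ge a}\vd s\Bigr\|_2\le Ce^{C|a|}\Delta^{3/4}\sqrt\ell.
\end{equation}
For a bounded interval $I=[a,a')$,
\begin{equation}\label{eq:window}
\bigl\|\sO(I)-\tfrac12m(I)L_T\bigr\|_2\le Ce^{C(|a|+|a'|)}\bigl(\Delta^{3/4}+a'-a\bigr)\sqrt\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_i:=\int_{t_i}^{t_{i+1}}(\ind{Y_i\ge a}-\ind{\xi_s\ge a})\vd s$, so that $|e_i|\le\delta_i\ind{E^a_i}$. Let $(\cF_t)$ be the filtration of $\xi$. By the Markov property, $\EE[\sum_{j>i}e_j\mid\cF_{t_{i+1}}]$ is the error of a Riemann sum for $t\mapsto\PP_{Y_{i+1}}(\xi_t\ge a)$. By Lemma~\ref{lem:bv}, its modulus is at most $C_0\Delta$. Therefore
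\begin{equation*}
\EE\Bigl(\sum_ie_i\Bigr)^2\le(1+2C_0)\,\Delta\sum_i\delta_i\PP(E^a_i),
\end{equation*}
and Lemma~\ref{lem:steps} yields \eqref{eq:riemann}. The occupation formula gives $\int_0^T\ind{\xi_s\in I}\vd s=\frac12\int_IS'(y)L^y_T\,m(\dd y)$. Then \eqref{eq:window} follows from \eqref{eq:riemann}, Lemma~\ref{lem:local}(i) and the Minkowski inequality.
\end{proof}

\subsection{The law of the path given the sample}

Given $\cY$, the pieces of the path between observation times are independent bridges. The vectors
\begin{equation*}
X_i:=\bigl(L_{t_{i+1}}-L_{t_i},\ Q^+_{t_{i+1}}-Q^+_{t_i}-\delta_i\ind{Y_i\ge0}\bigr)
\end{equation*}
are thus conditionally independent, and $|X_i|\le U_i$. Their sum is $X:=(L_T,Q^+_T-\sQ^+)$. Set
\begin{gather*}
\bar X:=\EE[X\mid\cY],\qquad\Sigma:=\Cov(X\mid\cY),\qquad\Psi(w):=\log\EE[e^{w\cdot X}\mid\cY],\\
\eta:=\sum_i\EE[U_i^3e^{2U_i}\mid\cY].
\end{gather*}
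By Lemma~\ref{lem:steps}, $\EE\|\Sigma\|\le C\sqrt\Delta\,\ell$ and $\EE\eta\le C\Delta\ell$.

\begin{lemma}\label{lem:cumulant}
For $|w|\le\alpha$,
\begin{equation}\label{eq:cum2}
0\le\Psi(w)-w\cdot\bar X\le|w|^2\sum_i\EE[U_i^2e^{\alpha U_i}\mid\cY].
\end{equation}
For $|w|\le1$,
\begin{equation}\label{eq:cum3}
\bigl|\Psi(w)-w\cdot\bar X-\tfrac12w^\top\Sigma w\bigr|\le2|w|^3\eta.
\end{equation}
\end{lemma}

\begin{proof}
By independence it suffices to treat one step. Write $\EE'$ for the expectation given $\cY$. The bound \eqref{eq:cum2} follows from the Jensen inequality, $\log u\le u-1$ and $e^u-1-u\le u^2e^{|u|}$. For $s\in[0,1]$, the third derivative of $s\mapsto\log\EE'e^{sw\cdot X_i}$ is a third central moment under a tilted law. Its modulus is at most
\begin{equation*}
8|w|^3\,\frac{\EE'[U_i^3e^{U_i}]}{\EE'[e^{-U_i}]}\le8|w|^3\,\EE'[U_i^3e^{U_i}]\,\EE'[e^{U_i}]\le8|w|^3\,\EE'[U_i^3e^{2U_i}],
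\end{equation*}
because increasing functions of $U_i$ are positively correlated. The Taylor formula gives \eqref{eq:cum3}.
\end{proof}

For a regular grid, let $v(x):=\EE_x[\Cov(X_0\mid\xi_\Delta)]$. Then $\Sigma-\sum_iv(Y_i)$ is a sum of martingale differences, and Lemma~\ref{lem:steps} with $p=4$ gives
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_iv(Y_i)+\OP\bigl(\Delta^{3/4}\sqrt\ell\bigr).
\end{equation}

\begin{lemma}\label{lem:variance}
For $x\in[\sqrt\Delta,2\sqrt\Delta]$ and $w\in\RR^2$,
\begin{equation}\label{eq:vlower}
w^\top v(x)w\ge c\,(w_1^2\Delta+w_2^2\Delta^2).
\end{equation}
If $\xi$ is recurrent and $T\to\infty$ along regular grids with $\Delta\le K$, then, uniformly in $w$,
\begin{equation}\label{eq:Slower}
w^\top\Sigma w\ge\sqrt\Delta\,L_T\bigl(c\,w_1^2-\oP(1)|w|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_\pm(a,t):=a(2\pi\sigma_\pm^2t^3)^{-1/2}\exp(-a^2/(2\sigma_\pm^2t))$. For zero drift and $x\ge0$, the density of $(\xi_\Delta,L_\Delta,Q^+_\Delta)$ under $\PP_x$, at a point $(y,l,q)$ with $y,l>0$ and $0<q<\Delta$, is
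\begin{equation*}
\sigma_+^{-2}\,\varphi_+(x+y+l/2,\,q)\,\varphi_-(l/2,\,\Delta-q).
\end{equation*}
For $x=0$ this is the formula of \cite{abtww}, in the form of \cite[Section~6.2]{lp}. For $x>0$, convolve with the density $\varphi_+(x,\cdot)$ of $H$. On the box $x,y,l\in[\sqrt\Delta,2\sqrt\Delta]$, $q\in[\Delta/3,2\Delta/3]$, this density is at least $c\Delta^{-2}$. By \eqref{eq:tanaka} and \eqref{eq:girsanov}, $G_\Delta(b)\ge c$ on the same box, so the bound persists with drift. For any measurable $g$, integrating $(w_1l+w_2q-g(y))^2$ over the box gives
\begin{equation*}
\EE_x\bigl(w_1L_\Delta+w_2Q^+_\Delta-g(\xi_\Delta)\bigr)^2\ge c\,(w_1^2\Delta+w_2^2\Delta^2).
\end{equation*}
This is \eqref{eq:vlower}. With $I:=[\sqrt\Delta,2\sqrt\Delta)$, we deduce $\sum_iw^\top v(Y_i)w\ge cw_1^2\,\sO(I)$. By \eqref{eq:window}, $\sO(I)\ge c\sqrt\Delta L_T-\OP(\sqrt{\Delta\ell})$. Since $L_T\to\infty$, Lemma~\ref{lem:local}(ii) gives $\sqrt\ell=\oP(L_T)$. We conclude with \eqref{eq:Sigma}.
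\end{proof}

\section{Proofs of the asymptotic behavior of the estimators}\label{sec:proofs}

\subsection{The corrected estimator (Theorem~\ref{th:main})}

\emph{The true scale function.} By the It\^o--Tanaka formula and $S'(0)=1$, the processes $[S(\xi_t)]_\pm-L_t/2$ are martingales. If $Y_i\in\RR_\mp$, then $[S(Y_i)]_\pm=0$ and $[S(Y_{i+1})]_\pm=\chi_i|S(Y_{i+1})|$. Hence the variables
\begin{equation*}
2\chi_i|S(Y_{i+1})|-(L_{t_{i+1}}-L_{t_i})
\end{equation*}
are martingale differences. They are bounded by $CU_ie^{CU_i}$, so Lemma~\ref{lem:steps} gives
\begin{equation}\label{eq:oracle}
\|\sL(\theta)-L_T\|_2\le C\Delta^{1/4}\sqrt\ell.
\end{equation}

\emph{Estimation of the scale function.} Let $I$ be one of the four windows in the definition of $\hth$. By \eqref{eq:window}, $\sO(I)=\frac12m(I)L_T+\OP(\sqrt\ell)$, and $m(I)\ge c$. With Lemma~\ref{lem:local}(ii) we obtain $\ell=\OP(1+\sO(I)+\sqrt\ell)$, hence $\ell=\OP(1+\sO(I))$. Let
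\begin{equation*}
u:=1+\sO([1,2)),\qquad u':=e^{\theta_+}\bigl(1+\sO([0,1))\bigr).
\end{equation*}
Since $m([1,2))=e^{\theta_+}m([0,1))$, the local time cancels and $u-u'=\OP(\sqrt\ell)$. Moreover $|\hth_+-\theta_+|=|\log u-\log u'|\le|u-u'|/\min(u,u')$. The negative side is similar, so that
\begin{equation}\label{eq:pilot}
\hth-\theta=\OP(\ell^{-1/2}).
\end{equation}

\emph{Substitution.} By \eqref{eq:pilot} and $\ell\ge1$, we may choose $\alpha$, depending only on $K$ and $\varepsilon$, such that $|\hth|,|\theta|\le\alpha$ with probability at least $1-\varepsilon$. On this event, $|S_{\hth}(y)-S_\theta(y)|\le|\hth-\theta|\,y^2e^{\alpha|y|}$. Thus
\begin{equation*}
|\sL(\hth)-\sL(\theta)|\le2|\hth-\theta|\sum_iU_i^2e^{\alpha U_i}.
\end{equation*}
By \eqref{eq:pilot} and Lemma~\ref{lem:steps}, $\sL(\hth)-\sL(\theta)=\OP(\sqrt{\Delta\ell})$. Together with \eqref{eq:oracle}, \eqref{eq:riemann} for $a=0$ and Lemma~\ref{lem:local}(ii), this proves \eqref{eq:LQ}.

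\emph{Conclusion.} On $\cA^\pm$, for every $\vartheta$,
\begin{equation}\label{eq:identity}
\sQ^\pm\bigl(\mathsf b^\pm(\vartheta)-\beta^\pm_T\bigr)=\mp\tfrac12\bigl(\sL(\vartheta)-L_T\bigr)-\beta^\pm_T\bigl(\sQ^\pm-Q^\pm_T\bigr).
\end{equation}
By \eqref{eq:LQ} and Lemma~\ref{lem:local}(iii), $1+Q^\pm_T=\OP\bigl(1+\sQ^\pm+(1+Q^\pm_T)^{1/2}\bigr)$, hence $1+Q^\pm_T=\OP(1+\sQ^\pm)$. Using Lemma~\ref{lem:local}(iii) again,
\begin{equation}\label{eq:bounded}
\frac{Q^\pm_T}{\sQ^\pm},\quad\frac{1+L_T}{Q^\pm_T}\quad\text{and}\quad\beta^\pm_T\quad\text{are $\OP(1)$ on }\cA^\pm.
\end{equation}
Now \eqref{eq:main} follows from \eqref{eq:LQ}, \eqref{eq:bounded} and \eqref{eq:identity} with $\vartheta=\hth$.\qed

\subsection{The bias of the discretized MLE (Theorem~\ref{th:bias})}

Let $g_\pm(x):=\ind{x\in\RR_\mp}\EE_x[Q^\pm_\Delta]$. For $x\in\RR_\mp$, the strong Markov property gives
\begin{equation}\label{eq:g}
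g_\pm(x)=\int_0^\Delta\PP_x(H\le\Delta-s)\,\PP_0(\xi_s\in\RR_\pm)\vd s.
\end{equation}
By \eqref{eq:laplace} and \eqref{eq:green}, the Laplace transform in $\Delta$ of $\int g_\pm\vd m$ is
\begin{equation*}
\frac1\lambda\cdot\frac{\rho_\mp}\lambda\cdot\frac{\rho_\pm}{\lambda(\rho_++\rho_-)}.
\end{equation*}
It does not depend on the sign. Hence $\int g_\pm\vd m=2\Delta\gamma(\Delta)$, and the first formula in \eqref{eq:gamma} holds. As $\lambda\to\infty$, the transform is equivalent to $\sqrt2\lambda^{-5/2}/(\sigma_++\sigma_-)$. Since $t\gamma(t)$ is non-decreasing, the Tauberian theorem \cite[Section~XIII.5]{feller} gives
\begin{equation*}
2t\gamma(t)\underset{t\to0}\sim\frac{\sqrt2}{\sigma_++\sigma_-}\cdot\frac{4t^{3/2}}{3\sqrt\pi},
\end{equation*}
which is the second formula.

By \eqref{eq:g}, $g_\pm$ is continuous and non-increasing in $|x|$ on $\RR_\mp$, and
\begin{equation}\label{eq:gauss}
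g_\pm(x)\le\Delta\,\PP_x(H\le\Delta)\le C\Delta e^{-cx^2/\Delta}.
\end{equation}
In particular $\gamma(\Delta)\le C\sqrt\Delta$. Write $g_+=\int_{-\infty}^0\ind{[a,0)}\vd g_+(a)$. An integration by parts and \eqref{eq:gauss} show that $\int_{-\infty}^0e^{C|a|}(\Delta^{3/4}+|a|)\vd g_+(a)\le C\Delta^{3/2}$. We integrate \eqref{eq:window}, for $I=[a,0)$, against $\Delta^{-1}\dd g_+(a)$, and we argue likewise for $g_-$. This gives
\begin{equation}\label{eq:sumg}
\sum_ig_\pm(Y_i)=\gamma(\Delta)L_T+\OP\bigl(\sqrt{\Delta\ell}\bigr).
\end{equation}

If $Y_i\in\RR_\mp$, then $\chi_i|Y_{i+1}|=[Y_{i+1}]_\pm-[Y_i]_\pm$. By \eqref{eq:tanaka},
\begin{equation*}
\EE\bigl[2\chi_i|Y_{i+1}|-(L_{t_{i+1}}-L_{t_i})\bigm|\cF_{t_i}\bigr]=2b_+g_+(Y_i)-2b_-g_-(Y_i).
\end{equation*}
The variable inside the expectation is bounded by $2U_i$. By Lemma~\ref{lem:steps} and \eqref{eq:sumg},
\begin{equation*}
\sL(0)-L_T=2(b_+-b_-)\gamma(\Delta)L_T+\OP\bigl(\Delta^{1/4}\sqrt\ell\bigr).
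\end{equation*}
Insert this in \eqref{eq:identity} with $\vartheta=0$. By \eqref{eq:LQ} and \eqref{eq:bounded}, replacing $L_T/\sQ^\pm$ by $L_T/Q^\pm_T$ costs only $\OP(\Delta^{3/4}\sqrt{1+L_T}/Q^\pm_T)$.\qed

\subsection{The lower bound (Theorem~\ref{th:lower})}

Adding observation times enlarges $\cY$. Dividing each step into $\lceil\Delta\rceil$ equal parts, we may assume $\Delta\le1$. By recurrence, $\sQ^\pm/Q^\pm_T\to1$ and $\beta^\pm_T\to b_\pm$ in probability. We have
\begin{equation*}
\sQ^\pm(\sA-\beta^\pm_T)=\sQ^\pm(\sA-b_\pm)-M^\pm_T+(Q^\pm_T-\sQ^\pm)(\beta^\pm_T-b_\pm),
\end{equation*}
and the last term is $\oP(\Delta^{1/4}\sqrt{L_T})$ by \eqref{eq:LQ}. Let $w:=(1/2,b_\pm)$. By \eqref{eq:tanaka}, $M^\pm_T\pm w\cdot X$ is $\cY$-measurable. By \eqref{eq:Slower}, $s^2:=w^\top\Sigma w\ge c\sqrt\Delta L_T$ with probability tending to $1$. Up to an event of vanishing probability, the event in the theorem is therefore contained in
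\begin{equation*}
\{|w\cdot X-\sA'|\le C\varepsilon s\}
\end{equation*}
for some $\cY$-measurable $\sA'$. Given $\cY$, the variable $w\cdot X$ is a sum of independent terms with total variance $s^2$. By the Berry--Esseen inequality, the conditional probability of the last event is at most $C\varepsilon+C\eta/s^3$. Finally $\eta/s^3=\OP(\Delta^{1/4}\ell^{-1/2})$, which tends to $0$.\qed

\subsection{The five regimes (Corollary~\ref{cor})}

By \eqref{eq:LQ} and Lemma~\ref{lem:local}(iii), $\sQ^\pm/Q^\pm_T\to1$ in probability on $\{Q^\pm_\infty=\infty\}$. If $\Delta\to0$, the same holds on $\{Q^\pm_\infty>0\}$. Taking $K$ large, we may thus work on $\cA^\pm$. Then (i) follows from \eqref{eq:main} and \eqref{eq:mle}.

Let $e_T:=\Delta^{1/4}\sqrt{(1+L_T)/Q^\pm_T}$. Theorems~\ref{th:main} and~\ref{th:bias} give
\begin{align*}
\sqrt{Q^\pm_T}(\hb^\pm-\beta^\pm_T)&=\OP(e_T),\\
\sqrt{Q^\pm_T}(\tb^\pm-\beta^\pm_T)&=\mp(b_+-b_-)\gamma(\Delta)\frac{L_T}{\sqrt{Q^\pm_T}}+\OP(e_T).
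\end{align*}
By \eqref{eq:ratio}, $e_T\to0$ without any condition in case \textbf{N0}, on the positive side in case \textbf{N1}, and on the side of escape. In case \textbf{E}, and on the negative side in case \textbf{N1}, $L_T/Q^\pm_T$ has a positive limit. There, Theorem~\ref{th:lower} shows that $\Delta\to0$ is necessary for any estimator.

The bias term vanishes in case \textbf{N0}, and it is of order $\sqrt{\Delta/Q^\pm_T}$ at most in the transient cases. By \eqref{eq:gamma} and Proposition~\ref{prop:cont}, its exact order is $\sqrt{T\Delta}$ in case \textbf{E}. In case \textbf{N1}, it is $\sqrt\Delta$ on the positive side and $(T\Delta^2)^{1/4}$ on the negative side. The corresponding orders of $e_T$ are $\Delta^{1/4}$, $(\Delta/T)^{1/4}$ and $\Delta^{1/4}$. In each of these three situations, if the order of the bias tends to $0$ then so does $e_T$. If it stays away from $0$ along a subsequence, then $e_T$ is negligible compared with it. This proves (ii). In case \textbf{E}, $\mp L_T/Q^\pm_T\to2b_\pm$ by \eqref{eq:ratio}, and (iii) follows from Theorem~\ref{th:bias}.\qed

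\section{Asymptotic equivalence and LAN property}\label{sec:lik}

In this section, $\sigma_\pm$ and $\xi_0$ are known. Let $\sG(b')$ be the true likelihood of the sample, that is, the product of the transition densities. Then $\sG(b')/\sG(b)=\EE[G_T(b')/G_T(b)\mid\cY]$. By \eqref{eq:tanaka} and \eqref{eq:girsanov}, $\log G_T(b')-\omega(b')\cdot X$ is $\cY$-measurable, where
\begin{equation*}
\omega(b'):=-\frac12\Bigl(\frac{b'_+}{\sigma_+^2}-\frac{b'_-}{\sigma_-^2},\ \frac{(b'_+)^2}{\sigma_+^2}-\frac{(b'_-)^2}{\sigma_-^2}\Bigr).
\end{equation*}
Let $w:=\omega(b')-\omega(b)$. Given $\cY$, the law of the path with drift $b'$ has the density
\begin{equation}\label{eq:tilt}
\exp\bigl(w\cdot X-\Psi(w)\bigr)
\end{equation}
with respect to its law with drift $b$. Moreover,
\begin{equation}\label{eq:samplelik}
\log\frac{\sG(b')}{\sG(b)}=\EE\Bigl[\log\frac{G_T(b')}{G_T(b)}\Bigm|\cY\Bigr]+\Psi(w)-w\cdot\bar X.
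\end{equation}

\subsection{Asymptotic equivalence of the sample and the path}

Let the drift range over a bounded set $\Theta\subset\RR^2$. As the sample is a function of the path, the Le Cam distance \cite{lecam} between the two experiments is
\begin{equation*}
d:=\inf_{\mathcal K}\sup_{b\in\Theta}\bigl\|\mathcal K(\text{law of the sample})-(\text{law of the path})\bigr\|_{\mathrm{TV}},
\end{equation*}
where $\mathcal K$ ranges over the Markov kernels that do not depend on $b$. For equivalence results on diffusions with regular drifts, see \cite{dr,gcl}.

\begin{theorem}[Asymptotic equivalence]\label{th:lecam}
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
\item As $\Delta\to0$, the distance $d$ tends to $0$, uniformly in $T>0$ and in the grid.
\item Assume that $\Theta$ has an interior point in case \textbf{E}, and let $T\to\infty$ along regular grids. Then $d\to0$ if and only if $\Delta\to0$.
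\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $K$ large enough for all $b\in\Theta$. Let $b'$ be the projection of $(\sigma_\pm^2\hth_\pm/2)_\pm$ on $[-K,K]^2$. The kernel $\mathcal K$ joins the observations by independent bridges of the DOBM with drift $b'$. By \eqref{eq:pilot}, $w=\omega(b')-\omega(b)$ is $\OP(\ell^{-1/2})$, and $|w|\le C$. By \eqref{eq:tilt}, the Kullback--Leibler divergence of the true conditional law of the path from the simulated one is $\Psi(w)-w\cdot\bar X$. By \eqref{eq:cum2} and Lemma~\ref{lem:steps}, it is
\begin{equation*}
\OP(\ell^{-1})\,\OP(\sqrt\Delta\,\ell)=\OP(\sqrt\Delta).
\end{equation*}
By the Pinsker inequality, the conditional total variation distance is $\OP(\Delta^{1/4})$. It is also bounded, so its expectation tends to $0$ uniformly over $K$-configurations.

(ii) Suppose that $\Delta\not\to0$. Refining the grid decreases $d$, so we may assume, along a subsequence, that $\Delta\in[\delta,1]$ for some $\delta>0$. Let $b$ be an interior point in case \textbf{E}, and let $b':=b+(T^{-1/2},0)$. Put $\Lambda:=G_T(b')/G_T(b)$ and $\bar\Lambda:=\EE[\Lambda\mid\cY]$. A Markov kernel cannot decrease the Hellinger affinity of two laws, and the affinity is uniformly continuous in total variation. So $d\to0$ would imply $\EE\sqrt{\bar\Lambda}-\EE\sqrt\Lambda\to0$. By \eqref{eq:tilt},
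\begin{equation*}
\EE\sqrt{\bar\Lambda}-\EE\sqrt\Lambda=\EE\Bigl[\sqrt{\bar\Lambda}\,\bigl(1-e^{\Psi(w/2)-\Psi(w)/2}\bigr)\Bigr].
\end{equation*}
The exponent is non-positive by convexity. Here $|w_1|$ and $|w|$ are of order $T^{-1/2}$, while $L_T$ and $\ell$ are of order $T$. By \eqref{eq:cum3}, the exponent equals $-\frac18w^\top\Sigma w+\oP(1)$. By \eqref{eq:Slower}, it is below a negative constant with probability tending to $1$. Finally $1/\bar\Lambda$ is tight, because $\EE[\Lambda/\bar\Lambda]=1$ and $\log\Lambda$ is tight by Proposition~\ref{prop:cont}. The difference of the affinities therefore stays away from $0$.
\end{proof}

\subsection{The LAN property and efficiency at a fixed step}

Let $D_T:=\diag(T^{-1/2},T^{-1/2})$ in case \textbf{E} and $D_T:=\diag(T^{-1/2},T^{-1/4})$ in case \textbf{N1}. For $t>0$, let $\zeta_t:=\EE[(\sigma_\pm^{-2}M^\pm_t)_\pm\mid\xi_t]$ and
\begin{equation*}
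\cI_t:=\frac1t\int_\RR\EE_x[\zeta_t\zeta_t^\top]\,m(\dd x),\qquad\cI_0:=\diag\Bigl(\frac{m(\RR_+)}{\sigma_+^2},\frac{m(\RR_-)}{\sigma_-^2}\Bigr).
\end{equation*}
In case \textbf{N1} we only use the lower diagonal entry $\cI^-_t$, which is finite. For $t\ge0$, define a pair $(Z^t,J^t)$ as follows, with the notation of Proposition~\ref{prop:cont}:
\begin{align*}
\text{case \textbf{E}:}\quad&J^t:=\cI_t/m(\RR),&&Z^t:=(J^t)^{1/2}(\cN^+,\cN^-)^\top,\\
\text{case \textbf{N1}:}\quad&J^t:=\diag(\sigma_+^{-2},\sigma_+B^*\cI^-_t),&&Z^t:=(J^t)^{1/2}(B_1,\cN^-)^\top.
\end{align*}
Let $\check\beta$ be a measurable maximizer of $\sG$ on the rectangle
\begin{equation*}
\bigl\{b':\ |b'_\pm-\hb^\pm|\le(1+\sQ^\pm)^{-1/2}\log T\bigr\}.
\end{equation*}

\begin{theorem}[Likelihood of the sample, cases \textbf{E} and \textbf{N1}]\label{th:lan}
Let $T\to\infty$, either along arbitrary grids with $\Delta\to t=0$, or along regular grids with a fixed step $\Delta=t>0$. There are $\cY$-measurable pairs $(\sZ,\sJ)$ converging in law to $(Z^t,J^t)$ such that
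\begin{equation}\label{eq:lan}
\sup_{|h|\le\log^2T}\Bigl|\log\frac{\sG(b+D_Th)}{\sG(b)}-h\cdot\sZ+\frac12h^\top\sJ h\Bigr|\convp0.
\end{equation}
For $t>0$, the matrices $\cI_t$ and $\cI_0-\cI_t$ are positive definite in case \textbf{E}, and $0<\cI^-_t<\cI^-_0$ in case \textbf{N1}. Moreover,
\begin{equation}\label{eq:central}
D_T^{-1}(\check\beta-b)=\sJ^{-1}\sZ+\oP(1).
\end{equation}
If $t=0$, then \eqref{eq:central} also holds with $\hb$ in place of $\check\beta$.
\end{theorem}

In case \textbf{E} this is the LAN property, and \eqref{eq:central} is efficiency in the sense of H\'ajek and Le Cam. In case \textbf{N1}, the family with $b_+=0$ is locally asymptotically mixed normal (LAMN) in the sense of \cite{jeganathan}. The two-parameter family is locally asymptotically quadratic but not LAMN, since $B_1$ and $B^*$ are dependent. The same is true for continuous observations, which amends the LAMN statement of \cite{lp}. The difference $\cI_0-\cI_t$ is the missing information of \cite{louis}; for smooth coefficients it is studied in \cite{am,ns}.

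\begin{proof}
\emph{Expansion.} By \eqref{eq:girsanov}, $\log(G_T(b+D_Th)/G_T(b))=h\cdot Z_T-\frac12h^\top J_Th$, where
\begin{equation*}
Z_T:=D_T(\sigma_\pm^{-2}M^\pm_T)_\pm,\qquad J_T:=D_T^2\diag(\sigma_+^{-2}Q^+_T,\sigma_-^{-2}Q^-_T).
\end{equation*}
By Proposition~\ref{prop:cont}, $(Z_T,J_T)\convl(Z^0,J^0)$. By the same proposition and Lemma~\ref{lem:local}(ii), $\ell$ is of exact order $\|D_T\|^{-2}$. Let $\Pi$ be the Jacobian matrix of $\omega$ at $b$. Its determinant is $(b_+-b_-)/(2\sigma_+^2\sigma_-^2)\ne0$. Set
\begin{equation*}
\sZ:=\EE[Z_T\mid\cY],\qquad\sH:=D_T\Pi^\top\Sigma\,\Pi D_T,\qquad\sJ:=\EE[J_T\mid\cY]-\sH.
\end{equation*}
Then $Z_T-\sZ=D_T\Pi^\top(X-\bar X)$, and $\sH$ is its conditional covariance. For $b'=b+D_Th$, we have $w=\Pi D_Th+O(|D_Th|^2)$. By \eqref{eq:samplelik} and \eqref{eq:cum3}, the supremum in \eqref{eq:lan} is at most
\begin{equation*}
C\|D_T\|^3(\log T)^6\,(\eta+\|\Sigma\|)=\OP\bigl(\ell^{-1/2}(\log T)^6\bigr),
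\end{equation*}
which tends to $0$. By \eqref{eq:riemann}, $\|\EE[Q^\pm_T\mid\cY]-Q^\pm_T\|_2\le C\sqrt\ell$, so that $\sJ=J_T-\sH+\oP(1)$.

If $t=0$, then $\EE\|\sH\|\le C\sqrt\Delta\to0$. Hence $(\sZ,\sJ)=(Z_T,J_T)+\oP(1)$, which gives the limit law. The claim on $\hb$ follows from Corollary~\ref{cor}(i), since $D_T^{-1}(\beta_T-b)=J_T^{-1}Z_T$.

\emph{The information at a fixed step.} Let $\Delta=t>0$. By \eqref{eq:onestep} and \eqref{eq:gauss}, $\|v(x)\|\le Ce^{-cx^2}$, with constants that do not depend on $x$. Define
\begin{equation*}
V:=\frac1t\,\Pi^\top\Bigl(\int_\RR v\vd m\Bigr)\Pi.
\end{equation*}
This matrix is positive definite by \eqref{eq:vlower}. The decomposition of the variance gives
\begin{equation*}
\EE_x[\zeta_t\zeta_t^\top]=\diag\bigl(\sigma_+^{-2}\EE_xQ^+_t,\sigma_-^{-2}\EE_xQ^-_t\bigr)-\Pi^\top v(x)\Pi.
\end{equation*}
Since $m$ is invariant, integration yields $\cI_t=\cI_0-V$ for the entries that we use. As $x\to+\infty$ and $x\to-\infty$, the non-negative matrix $\EE_x[\zeta_t\zeta_t^\top]$ tends to $\diag(t\sigma_+^{-2},0)$ and $\diag(0,t\sigma_-^{-2})$ respectively. So $\cI_t$ is positive definite in case \textbf{E}, and $\cI^-_t>0$ in case \textbf{N1}.

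The chain $(Y_i)$ has a positive continuous transition density. By \eqref{eq:window}, it visits $[0,1)$ infinitely often from any starting point. It is therefore Harris recurrent, with invariant measure $m$. By the ratio limit theorem \cite[Theorem~17.3.2]{mt},
\begin{equation*}
\frac{\sum_iv(Y_i)}{\sO([0,1))}\to\frac{\int v\vd m}{t\,m([0,1))}\quad\text{a.s.}
\end{equation*}
With \eqref{eq:window} and \eqref{eq:Sigma}, we get $\sH=\frac12L_TD_TVD_T+\oP(1)$. By Proposition~\ref{prop:cont}, $(Z_T,\sH,\sJ)$ converges in law to $(Z^0,H^t,J^t)$, where $H^t:=J^0-J^t$. In case \textbf{E} these matrices are deterministic. In case \textbf{N1}, each of $H^t$ and $J^t$ generates the same $\sigma$-algebra as $B^*$.

\emph{The score at a fixed step.} Given $\cY$, the vector $Z_T-\sZ$ is a sum of independent centered terms whose third absolute moments add up to $\OP(\ell^{-1/2})$. By the Lyapunov estimate for characteristic functions, for $u\in\RR^2$,
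\begin{equation*}
\EE\bigl[e^{\mathrm iu\cdot Z_T}\bigm|\cY\bigr]=e^{\mathrm iu\cdot\sZ-u^\top\sH u/2}+\oP(1).
\end{equation*}
As $Z_T$ and $\sH$ are tight, so is $\sZ$. Let $(Z',H^t)$ be a limit in law of $(\sZ,\sH)$ along a subsequence. Multiply the last identity by a bounded continuous function of $\sH$, take expectations and pass to the limit. This gives
\begin{equation*}
\EE\bigl[e^{\mathrm iu\cdot Z'}\bigm|H^t\bigr]=e^{u^\top H^tu/2}\,\EE\bigl[e^{\mathrm iu\cdot Z^0}\bigm|H^t\bigr]=\EE\bigl[e^{\mathrm iu\cdot Z^t}\bigm|H^t\bigr],
\end{equation*}
where the last equality follows from the definitions. Since $J^t$ is a continuous function of $H^t$, we obtain $(\sZ,\sJ)\convl(Z^t,J^t)$.

\emph{The estimator.} In the coordinates $h=D_T^{-1}(b'-b)$, the center of the rectangle is tight by Corollary~\ref{cor}(i). Its sides are of exact order $\log T$ in probability. With probability tending to $1$, it is contained in $\{|h|\le\log^2T\}$ and contains $h^*:=\sJ^{-1}\sZ$. By \eqref{eq:lan}, the maximizer $\check h$ then satisfies $(\check h-h^*)^\top\sJ(\check h-h^*)=\oP(1)$. As $J^t$ is almost surely positive definite, \eqref{eq:central} follows.
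\end{proof}

\begin{thebibliography}{99}\small

\bibitem{am} Y.~A\"it-Sahalia and P.~A.~Mykland. The effects of random and discrete sampling when estimating continuous-time diffusions. \emph{Econometrica} 71 (2003), 483--549.

\bibitem{ac} R.~Altmeyer and J.~Chorowski. Estimation error for occupation time functionals of stationary Markov processes. \emph{Stochastic Process. Appl.} 128 (2018), 1830--1848.

\bibitem{abtww} T.~Appuhamillage, V.~Bokil, E.~Thomann, E.~Waymire and B.~Wood. Occupation and local times for skew Brownian motion with applications to dispersion across an interface. \emph{Ann. Appl. Probab.} 21 (2011), 183--214.

\bibitem{bs} B.~M.~Bibby and M.~S\o rensen. Martingale estimation functions for discretely observed diffusion processes. \emph{Bernoulli} 1 (1995), 17--39.

\bibitem{bhr} J.~Brutsche, S.~Hahn and A.~Rohde. Self-organized regime switching in null-recurrent dynamics. arXiv:2604.25368 (2026).

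\bibitem{dr} A.~Dalalyan and M.~Rei\ss. Asymptotic statistical equivalence for scalar ergodic diffusions. \emph{Probab. Theory Related Fields} 134 (2006), 248--282.

\bibitem{vdd} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{gcl} V.~Genon-Catalot and C.~Lar\'edo. Asymptotic equivalence of nonparametric diffusion and Euler scheme experiments. \emph{Ann. Statist.} 42 (2014), 1145--1165.

\bibitem{gobet} E.~Gobet. LAN property for ergodic diffusions with discrete observations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 711--737.

\bibitem{hanzhang} Y.~Han and D.~Zhang. Statistical inference for multi-regime threshold Ornstein--Uhlenbeck processes. arXiv:2403.18255 (2024).

\bibitem{huxi} Y.~Hu and Y.~Xi. Parameter estimation for threshold Ornstein--Uhlenbeck processes from discrete observations. \emph{J. Comput. Appl. Math.} 411 (2022).

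\bibitem{im} K.~It\^o and H.~P.~McKean. \emph{Diffusion Processes and their Sample Paths}. Springer, 1974.

\bibitem{jeganathan} P.~Jeganathan. On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. \emph{Sankhy\=a Ser. A} 44 (1982), 173--212.

\bibitem{kutoyants} Yu.~A.~Kutoyants. On identification of the threshold diffusion processes. \emph{Ann. Inst. Statist. Math.} 64 (2012), 383--413.

\bibitem{lecam} L.~Le Cam and G.~L.~Yang. \emph{Asymptotics in Statistics}, 2nd ed. Springer, 2000.

\bibitem{legall} J.-F.~Le Gall. One-dimensional stochastic differential equations involving the local times of the unknown process. In \emph{Stochastic Analysis and Applications}, Lecture Notes in Math. 1095, Springer, 1984, 51--82.

\bibitem{lpfin} A.~Lejay and P.~Pigato. A threshold model for local volatility: evidence of leverage and mean reversion effects on historical data. \emph{Int. J. Theor. Appl. Finance} 22 (2019).

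\bibitem{lp} A.~Lejay and P.~Pigato. Maximum likelihood drift estimation for a threshold diffusion. \emph{Scand. J. Stat.} 47 (2020), 609--637. Statements and numbering refer to arXiv:1803.05408.

\bibitem{louis} T.~A.~Louis. Finding the observed information matrix when using the EM algorithm. \emph{J. Roy. Statist. Soc. Ser. B} 44 (1982), 226--233.

\bibitem{ll} D.~Loukianova and O.~Loukianov. Uniform deterministic equivalent of additive functionals and non-parametric drift estimation for one-dimensional recurrent diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008), 771--786.

\bibitem{mazzonetto} S.~Mazzonetto. Rates of convergence to the local time of oscillating and skew Brownian motions. arXiv:1912.04858.

\bibitem{mn} S.~Mazzonetto and B.~Nieto. Parameters estimation of a threshold Chan--Karolyi--Longstaff--Sanders process from continuous and discrete observations. \emph{Scand. J. Stat.} (2025).

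\bibitem{mp} S.~Mazzonetto and P.~Pigato. Drift estimation of the threshold Ornstein--Uhlenbeck process from continuous and discrete observations. \emph{Statist. Sinica} 34 (2024), 313--336.

\bibitem{mt} S.~P.~Meyn and R.~L.~Tweedie. \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press, 2009.

\bibitem{no} H.-L.~Ngo and S.~Ogawa. On the discrete approximation of occupation time of diffusion processes. \emph{Electron. J. Stat.} 5 (2011), 1374--1393.

\bibitem{ns} B.~Ning and Y.~Shimizu. Local asymptotic normality for CKLS drift parameters under high-frequency sampling. arXiv:2612.12611 (2026).

\bibitem{ry} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{suchan} F.~Su and K.-S.~Chan. Quasi-likelihood estimation of a threshold diffusion process. \emph{J. Econometrics} 189 (2015), 473--484.

\end{thebibliography}

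\end{document}
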